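# A Triply Corrected Variance Estimator for Linear GMM with Many Misspecified Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-step and two-step linear GMM estimators are asymptotically normal when the moment conditions may be misspecified and their number may be any fraction, below one, of the sample size. Many weak moments are also allowed. The estimators are centered at the minimizers of their expected criteria. We give a closed-form variance estimator, with no tuning parameter, that is consistent throughout this range. We also find the sharp rates up to which the doubly corrected variance estimator of Hwang, Kang, and Lee (2022) remains consistent and the usual pseudo-true value remains the correct center.

## 1 Introduction

Applications of the generalized method of moments (GMM) often use many moment conditions, not all of which hold exactly. Both features affect standard errors. Windmeijer (2005) accounted for the first-step estimate in the efficient weight matrix. Hwang, Kang, and Lee (2022; HKL) added a second correction, for the nonzero sample moments. Their Theorem 1 states that the one-step and two-step estimators are asymptotically normal, and the doubly corrected variance estimator is consistent, with or without misspecification.

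That theorem keeps the number $q$ of moments fixed. HKL note that their formula is not robust to many (weak) instruments, and they leave its sensitivity to $q$ for future work.

We extend both conclusions to $\limsup q/n<1$, where $n$ is the sample size. Apart from the boundary case, this is the whole possible range, since the efficient weight matrix is singular when $q>n$. Consistency requires a third correction, for interactions among observations through the inverse weight matrix. Interactions of every order can matter, but their total can be computed by a matrix inversion. We impose no model for conditional means or variances, and no independence among the coordinates of the moment function.

Under strong identification, the double correction remains consistent if $q=o(n)$, and HKL's centering remains valid if $q=o(\sqrt n)$. Both rates are sharp. In a correctly specified example with $q/n\to1/2$, the double correction estimates only 60% of the variance.

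The results have two limitations. First, they do not remove the many-moment bias of GMM, so beyond $q=o(\sqrt n)$ the center generally differs from the usual pseudo-true value. Second, the main theorem assumes moments of all orders. We show that fourth moments suffice when $q=o(\sqrt n)$.

For fixed $q$, inference under misspecification is studied by Hall and Inoue (2003), Lee (2014, 2018), Hansen and Lee (2021), Kleibergen and Zhan (2025), and Kang (2026, arXiv:2605.04961). Bekker (1994) and Newey and Windmeijer (2009) allow many correctly specified moments. Han and Phillips (2006) show, for a nonrandom weight, that sampling noise enters the limiting criterion. Our centering follows their idea. Evdokimov and Kolesár (2018) and Yap (2025, arXiv:2408.11193) allow many instruments and heterogeneous effects in a linear reduced form, without an estimated efficient weight. Kline (2026, arXiv:2608.23925) allows many moments with local, exchangeable specification errors.

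A related literature removes bias in misspecified models. Chang, Kuchibhotla, and Rinaldo (2023, arXiv:2307.00795) treat regression in dimension $o(n^{2/3})$. Liu, Li, Gu, and Liu (2026, arXiv:2607.04743) treat bilinear forms in an inverse Gram matrix in dimension up to $n/\log^3n$. We know of no earlier limit theorem or consistent variance estimator for globally misspecified two-step GMM with $q$ proportional to $n$.

Our construction starts from the jackknife bias of Efron and Stein (1981) and the iterated jackknife expansion of Houdré (1997) and Bousquet and Houdré (2019). El Karoui and Purdom (2018) show that the jackknife fails in proportional-dimensional regression. Cattaneo, Jansson, and Newey (2018) also invert an entrywise product of $n\times n$ matrices to estimate a variance. The leave-out identities we use are standard in random matrix theory. The new step is to evaluate every term of the iterated jackknife for GMM and to sum the terms by analytic continuation.

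Section 2 reviews the double correction and Section 3 defines the triple correction. Section 4 states the results. Section 5 gives examples that establish sharpness. Appendix A contains the proofs, and Appendix B gives primitive conditions for invertibility of the weight matrices.

## 2 Double Correction of Hwang, Kang, and Lee (2022)

Let $X_1,\dots,X_n$ be i.i.d. The $q\times1$ moment function is $g_i(\theta)=g_i(0)+G_i\theta$, with $\theta\in\mathbb R^k$. Write $g_n(\theta)$ and $G_n$ for the sample means, $G=EG_i$, and $A_i=[g_i(0),G_i]$. Let
$$W_n=W_0+\frac1n\sum_iZ_iZ_i',\qquad \Omega_n(\theta)=\frac1n\sum_ig_i(\theta)g_i(\theta)',$$
with means $W$ and $\Omega(\theta)$. Here $W_0$ is nonrandom and positive semidefinite, and $Z_i$ is a $q\times d$ function of $X_i$. This form includes the identity weight and the 2SLS weight. For fixed $q$ it includes any average of positive semidefinite matrices $W(X_i)$.

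For steps $t=1,2$, the estimator $\hat\theta_t$ minimizes $g_n(\theta)'\Xi_t^{-1}g_n(\theta)$, where $\Xi_1=W_n$ and $\Xi_2=\Omega_n(\hat\theta_1)$. The pseudo-true values $\theta_1,\theta_2$ minimize the corresponding quadratic forms in $Eg_i(\theta)$, with weights $W^{-1}$ and $\Omega(\theta_1)^{-1}$.

Put $R_t=\Xi_t^{-1}$, $\widehat H_t=G_n'R_tG_n$, $\Xi_{1i}=W_0+Z_iZ_i'$, and $\Xi_{2i}=g_i(\hat\theta_1)g_i(\hat\theta_1)'$. Define
$$m_{ti}=G_n'R_tg_i(\hat\theta_t)+G_i'R_tg_n(\hat\theta_t)-G_n'R_t\Xi_{ti}R_tg_n(\hat\theta_t),$$
$$\widehat D[\cdot,j]=\widehat H_2^{-1}G_n'R_2\frac{\partial\Omega_n(\hat\theta_1)}{\partial\theta_{[j]}}R_2\,g_n(\hat\theta_2).$$
Let $m_i=(m_{1i}',m_{2i}')'$, $\widehat B_1=[\widehat H_1^{-1},0]$, and $\widehat B_2=[\widehat D\widehat H_1^{-1},\widehat H_2^{-1}]$. HKL's estimator is
$$\widehat V_{dc}(\hat\theta_t)=\widehat B_t\widehat\Sigma_{dc}\widehat B_t',\qquad \widehat\Sigma_{dc}=\frac1n\sum_im_im_i'.\tag{1}$$
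The first-order conditions imply $\sum_im_i=0$.

## 3 Triple Correction

Only the middle matrix in (1) needs to change. Fix $\lambda=(\lambda_1',\lambda_2')'\in\mathbb R^{2k}$ and set
$$a_{ti}=G_i\lambda_t,\qquad b_{ti}=g_i(\hat\theta_t),\qquad w_{1i}=Z_i,\qquad w_{2i}=g_i(\hat\theta_1).$$
Bars denote sample means and $\mathbf I$ is an identity matrix. A superscript $(I)$ means that the observations in $I$ are omitted from sample sums. The divisor $n$, the matrix $W_0$, and the parameter values are left unchanged. Suppressing $t$, define
$$\tilde a_i=a_i-w_iw_i'R\bar a,\qquad \tilde b_i=b_i-w_iw_i'R\bar b,\qquad v_i=w_i(\mathbf I+w_i'R^{(i)}w_i/n)^{-1/2}.$$
For $i\ne j$, define the bracket $[x_i,y_j]_t=x_{ti}'R_t^{(ij)}y_{tj}/n$. Let
$$\varphi_i=\sum_t\big(\lambda_t'm_{ti}-\tilde a_{ti}'R_t^{(i)}\tilde b_{ti}/n\big),\qquad \psi_{ij}=\sum_t\big([\tilde a_i,\tilde b_j]_t+[\tilde a_j,\tilde b_i]_t\big).\tag{2}$$
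For each pair of steps $(t,u)$, define a symmetric block matrix $K^{tu}$ and block vectors $U^{tu}_{xy}$, for $x,y\in\{a,b\}$, by
$$K^{tu}_{ii}=0,\qquad K^{tu}_{ij}=[v_i,v_j]_t\otimes[v_i,v_j]_u,\qquad U^{tu}_{xy,i}=\sum_{j\ne i}[v_i,\tilde x_j]_t\otimes[v_i,\tilde y_j]_u .$$
The blocks are scalars when $d=1$. Let $\widehat\Sigma_{tc}$ be the symmetric matrix with quadratic form
$$\begin{aligned}\lambda'\widehat\Sigma_{tc}\lambda={}&\frac1n\sum_i(\varphi_i-\bar\varphi)^2-\frac1n\sum_{i<j}\psi_{ij}^2\\&+\frac1n\sum_{t,u}\Big\{U_{aa}^{tu\,\prime}(\mathbf I+K^{tu})^{-1}U^{tu}_{bb}+U_{ab}^{tu\,\prime}(\mathbf I+K^{tu})^{-1}U^{tu}_{ba}\Big\}.\end{aligned}\tag{3}$$
The triply corrected variance estimator is
$$\widehat V_{tc}(\hat\theta_t)=\widehat B_t\widehat\Sigma_{tc}\widehat B_t'.$$
Standard errors are the square roots of the diagonal of $\widehat V_{tc}/n$. The leave-out inverses are low-rank updates of $R_t$, so the computation takes $O(n^3)$ operations. The estimator need not be positive semidefinite in finite samples.

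To motivate (3), hold the parameter values fixed and consider the score $F=\sum_t\bar a_t'R_t\bar b_t$. The iterated jackknife writes $n\operatorname{Var}F=J_1-J_2+J_3-\cdots$, where $J_r$ measures the interaction of $r$ observations. The first line of (3) estimates $J_1-J_2$. The leading interaction among $r$ observations turns out to be a sum of products along paths through them. Lengthening a path inserts a factor $K^{tu}$, so the remaining terms form a geometric series. The second line of (3) is its formal sum. The proof does not require that series to converge.

## 4 Robustness to Many Moments and Misspecification

From now on, $q$ and the law of $X_i$ may depend on $n$. The rate of convergence is governed by
$$\mu^2=n\|EA_i\|^2+q.$$

Let $R_1^\circ$ and $R_2^\circ$ be the inverses of $W_n$ and $\Omega_n(\theta_{1n})$. To ensure that expectations exist, set each to zero if the matrix being inverted has an eigenvalue below $1/n$. Define, first for $t=1$ and then for $t=2$,
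$$\theta_{tn}=\arg\min_\theta E[g_n(\theta)'R_t^\circ g_n(\theta)],\qquad H_t=E[G_n'R_t^\circ G_n].$$
An event has *overwhelming probability* if its complement has probability $O(n^{-p})$ for every $p$.

**Assumption 1.**

(i) $X_1,\dots,X_n$ are i.i.d., $k$ and $d$ are fixed, $q\le n$, and $\|W_0\|$ is bounded.

(ii) For every column $\xi_i$ of $A_i$ or $Z_i$ and every $p\ge1$, $\sup_n\sup_{\|\omega\|=1}E|\omega'\xi_i|^p<\infty$.

(iii) There is $c>0$ such that, for every fixed finite $I$, the eigenvalues of $W_n^{(I)}$ and $\Omega_n^{(I)}(\theta_{1n})$ exceed $2c$ with overwhelming probability.

(iv) $\mu\to\infty$, and the eigenvalues of $H_1$ and $H_2$ are at least $c\mu^2/n$.

Part (ii) holds in instrumental variable (IV) models with uniformly sub-exponential outcomes, regressors, and unit projections of the instruments. It excludes sparse designs such as indicators of many small groups. Appendix B verifies (iii) for all $\limsup q/n<1$ under a density condition.

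Part (iv) replaces the rank condition. If the eigenvalues of $G'G$ are bounded away from zero, (iv) follows from (i)–(iii) by identity (A.4) below. In that case $\mu\asymp\sqrt n$ and the degree of misspecification is unrestricted. Part (iv) also allows many weak or irrelevant instruments, as in Section 5.1. It then requires $\|Eg_i(0)\|^2=O(\|G\|^2+q/n)$.

Write $Y_n\overset a\sim N(0,V_n)$ if the bounded Lipschitz distance between the two laws tends to zero.

**Theorem 1.** *Under Assumption 1, there are bounded nonrandom matrices $V_{tn}$ such that, for $t=1,2$,*
$$\mu(\hat\theta_t-\theta_{tn})\overset a\sim N(0,V_{tn})\qquad\text{and}\qquad \frac{\mu^2}{n}\widehat V_{tc}(\hat\theta_t)-V_{tn}\xrightarrow{p}0 .$$
*For $t=1$, only the conditions on the first step are needed.*

Thus, for a fixed vector $\omega$ with $\omega'V_{tn}\omega$ bounded away from zero,
$$\frac{\sqrt n\,\omega'(\hat\theta_t-\theta_{tn})}{\{\omega'\widehat V_{tc}(\hat\theta_t)\omega\}^{1/2}}\xrightarrow{d}N(0,1).$$
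The user does not need to know $\mu$. The next result determines how far HKL's own conclusions extend.

**Theorem 2.** *Suppose Assumption 1 holds and $q/\mu^2\to0$.*

*(a) Theorem 1 also holds with $\widehat V_{dc}$ in place of $\widehat V_{tc}$.*

*(b) $\theta_{tn}-\theta_t=O(q/\mu^2)$. Hence $\theta_t$ may replace $\theta_{tn}$ in Theorem 1 if $q/\mu\to0$.*

Section 5.1 gives models in which $q/\mu^2\to0$ is necessary for (a), and $q/\mu\to0$ is necessary for the replacement in (b).

When $q=o(\sqrt n)$, higher moments are not needed. The following result contains HKL's Theorem 1 for the weight matrices of Section 2.

**Theorem 3.** *Suppose Assumption 1(i) holds and $q^2/n\to0$. Suppose the variables $(\omega'\xi_i)^4$ are uniformly integrable over $n$, unit vectors $\omega$, and columns $\xi_i$ of $A_i$ and $Z_i$. Suppose the eigenvalues of $W$, $\Omega(\theta_1)$, and $G'G$ are bounded away from zero. Then $\sqrt n(\hat\theta_t-\theta_t)\overset a\sim N(0,V_{tn}^*)$ for bounded nonrandom $V_{tn}^*$. Both $\widehat V_{dc}(\hat\theta_t)$ and $\widehat V_{tc}(\hat\theta_t)$ equal $V^*_{tn}+o_p(1)$.*

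**Remark 1 (Centering).** Any nonrandom center for which the normal approximation in Theorem 1 holds lies within $o(1/\mu)$ of $\theta_{tn}$. The change of center is therefore forced by the estimator. If $(g_i(\theta_0),G_i,Z_i)$ has the same law as $(-g_i(\theta_0),G_i,Z_i)$, both expected scores vanish at $\theta_0$. Then $\theta_{1n}=\theta_{2n}=\theta_0$ for every $q$.

## 5 Examples

### 5.1 Cross-sectional IV

Let $y_i=x_i\theta_0+e_i$ and $x_i=Z_i'\pi+u_i$, with $\theta_0=0$ and $\|\pi\|$ bounded. Let $Z_i\sim N(0,\mathbf I_q)$ be independent of $(e_i,u_i)$, which is standard bivariate normal with correlation $\rho$. Take $g_i(\theta)=Z_i(y_i-x_i\theta)$ and $W_0=0$, so that $\hat\theta_1$ is 2SLS. Assume $\limsup q/n<1$ and $\mu^2=n\|\pi\|^2+q\to\infty$.

Let $P$ be the projection on the instruments and $M=\mathbf I-P$. Then $Ex'Px=\mu^2$ and $Ex'Pe=\rho q$. With Lemma 6, the first-step conditions of Assumption 1 hold, and
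$$\mu\,\theta_{1n}=\rho q/\mu+o(1).$$
For $\pi\ne0$ we have $\theta_1=0$. If also $\rho\neq0$, centering at $\theta_1$ is therefore valid if and only if $q/\mu\to0$.

Now take $\rho=0$. Then $\operatorname{Var}(x'Pe)=\mu^2$, so $V_{1n}\to1$. Evaluated at $\theta=0$, we have $-m_{1i}=x_ie_i-(Mu)_i(Me)_i$. Since $M_{ii}\sim\text{Beta}((n-q)/2,q/2)$,
$$Em_{1i}^2=\|\pi\|^2+1-EM_{ii}^2=\frac{\mu^2}n+\frac qn\Big(1-\frac qn\Big)+O(q/n^2).$$
Lemma 1(c) and Step 4 of the proof of Theorem 1 give
$$\frac{\mu^2}n\widehat V_{dc}(\hat\theta_1)=1+\Big(1-\frac qn\Big)\frac q{\mu^2}+o_p(1).$$
The double correction is thus consistent here if and only if $q/\mu^2\to0$.

### 5.2 A Mean with Auxiliary Moments

The double correction can also be too small. Let $(y_i,z_i')'\sim N(0,\mathbf I_q)$, $g_i(\theta)=(y_i-\theta,z_i')'$, $W_n=\mathbf I$, and $q/n\to\kappa\in(0,1)$. Assumption 1 holds, and $\theta_{1n}=\theta_{2n}=0$ by Remark 1.

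Let $M$ be the annihilator of the $z$'s, and let $f=M\mathbf 1$. Then $n^{-1}\sum_if_i^2=\bar f\xrightarrow{p}1-\kappa$. Partitioned inversion gives
$$\hat\theta_1=\bar y,\qquad \hat\theta_2=\frac1n\sum_i(1+f_i-\bar f)y_i .$$
Conditioning on the $z$'s shows that $\sqrt n\hat\theta_2\xrightarrow{d}N(0,1+\kappa(1-\kappa))$. By Theorem 1, $\widehat V_{tc}(\hat\theta_2)$ converges to this variance.

The same algebra gives $\widehat D=1-\bar f$ and
$$-\widehat B_2m_i=f_i\{(My)_i-\bar yf_i\}+(1-\bar f)(y_i-\bar y)+\hat\theta_1-\hat\theta_2 .$$
The $f_i$ have bounded moments of all orders by (A.1)–(A.2). Hence
$$\widehat V_{dc}(\hat\theta_2)=\frac1n\sum_i\{f_i(My)_i+\kappa y_i\}^2+o_p(1).$$
Given the $z$'s, this Gaussian quadratic form has mean $n^{-1}\sum_i(f_i^2M_{ii}+2\kappa f_iM_{ii}+\kappa^2)$ and variance $O_p((1+\max_if_i^2)/n)=o_p(1)$. Therefore
$$\widehat V_{dc}(\hat\theta_2)\xrightarrow{p}1-2\kappa^2(1-\kappa).$$
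At $\kappa=1/2$ this limit is $0.75$, while the variance is $1.25$. A nominal 5% test based on the double correction then has asymptotic size of about 13%.

## Appendix A: Proofs

Put $s=\mu/\sqrt n$ and $\varepsilon=\sqrt q/n$. Then $n\varepsilon^2=q/n\le s^2\le C$. Write $Y\prec x$ if $(E\|Y\|^p)^{1/p}\le C_px$ for every $p$, uniformly in $n$ and in the observation indices. Write $O_\prec(x)$ for such a term. The operator $E_I$ integrates out the observations in $I$. We use the Efron–Stein inequality in the form $\operatorname{Var}Y\le\sum_lE(Y-Y_l)^2$, where $Y_l$ is any variable not depending on $X_l$.

Lemmas 1–5 concern $F=F_1+F_2$, where $F_t=\bar a_t'R_t\bar b_t$ and $(a_{ti},b_{ti},w_{ti})$ are nonrandom functions of $X_i$. They use only $q\le n$, $\mu\to\infty$, and the following properties:

- The columns of $a_{ti},b_{ti},w_{ti}$, denoted generically by $\xi_i$ or $\eta_i$, satisfy Assumption 1(ii).
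- $\|Ea_{ti}\|+\|Eb_{ti}\|\le Cs$.
- For each fixed $I$, the eigenvalues of $\Xi_t^{(I)}$ are at least $c$ with overwhelming probability.

We set $R^{(I)}=0$ when this eigenvalue bound fails. Then $\|R^{(I)}\|\le1/c$ always, and $R^{(I)}$ is independent of the observations in $I$. The identities below hold with overwhelming probability. Every variable whose moments we take has polynomially bounded $L^p$ norms. By the Cauchy–Schwarz inequality, the exceptional events contribute less than any power of $1/n$, and we omit them.

Suppress $t$, and let $\alpha=R\bar a$ and $\beta=R\bar b$. Statements about $(a,\alpha)$ also apply to $(b,\beta)$. The Marcinkiewicz–Zygmund inequality, applied to each coordinate, gives $\bar a^{(I)}\prec s$. Conditioning then gives, for distinct $i,j\in I$,
$$\xi_i'\alpha^{(I)}\prec s,\qquad \xi_i'R^{(I)}\eta_i\prec q,\qquad \xi_i'R^{(I)}\eta_j\prec\sqrt q.\tag{A.1}$$

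For $i\in I$ define
$$h_i^I=w_i'R^{(I)}w_i/n,\qquad v_i^I=w_i(\mathbf I+h_i^I)^{-1/2},\qquad \tilde a_i^I=a_i-v_i^Iv_i^{I\prime}(\alpha^{(I)}+R^{(I)}a_i/n).$$
The Woodbury identity gives
$$R^{(I\setminus i)}=R^{(I)}-R^{(I)}v_i^Iv_i^{I\prime}R^{(I)}/n,\qquad \alpha^{(I\setminus i)}=\alpha^{(I)}+R^{(I)}\tilde a_i^I/n.\tag{A.2}$$
For $I=\{i\}$, these $v_i^I$ and $\tilde a_i^I$ are the $v_i$ and $\tilde a_i$ of Section 3. For each step,
$$n(F_t-F_t^{(i)})=a_i'\beta^{(i)}+b_i'\alpha^{(i)}+\frac{a_i'R^{(i)}b_i}n-\Big(\alpha^{(i)}+\frac{R^{(i)}a_i}n\Big)'v_iv_i'\Big(\beta^{(i)}+\frac{R^{(i)}b_i}n\Big).\tag{A.3}$$
For arbitrary vectors $x,y$ we also have
$$\bar a'R\bar b=\bar a'y+x'\bar b-x'\Xi y+(\bar a-\Xi x)'R(\bar b-\Xi y).\tag{A.4}$$

Apply (A.4) to the sample without observation $i$, with $x=\alpha$ and $y=\beta$. This shows that $n(F-F^{(i)})$ equals the $\varphi_i$ of (2) plus $\alpha_1'W_0\beta_1$. The added term does not depend on $i$ and so does not affect (3). Unless we refer to (2), we henceforth take $\varphi_i=n(F-F^{(i)})$.

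Let $I$ have fixed size. Call $Y$ *local on $I$* if it is a polynomial of fixed degree, with bounded nonrandom coefficients, in the following variables from either step:

1. $\xi_i'\alpha^{(I)}/s$ and $\xi_i'\beta^{(I)}/s$, for $i\in I$;
2. $\xi_i'R^{(I)}\eta_i/q$ and the entries of $(\mathbf I+h_i^I)^{-1/2}$, for $i\in I$;
3. $\xi_i'R^{(I)}\eta_j/\sqrt q$, for distinct $i,j\in I$.

By (A.1), local variables are $\prec1$. By (A.3), $\varphi_i/s$ is local on $\{i\}$. The columns of $v_i^I,\tilde a_i^I,\tilde b_i^I$ are linear combinations of the $\xi_i$ with local coefficients.

**Lemma 1.** *Let $Y$ be local on $I$ and let $l\notin I$. Let $Y^{(l)}$ be its version with observation $l$ also omitted.*

*(a) $Y-Y^{(l)}\prec n^{-1/2}$.*

*(b) If $f\prec1$ does not depend on $X_l$, then $E_I[f(Y-Y^{(l)})]\prec1/(\mu\sqrt n)$.*

*(c) $\operatorname{Var}(E_IY)=O(\mu^{-2})$. The average of the copies of $Y$ over all ordered tuples of $|I|$ distinct indices is $EY+o_p(1)$.*

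**Proof.** We first check (a) and (b) for the three types of variables. Here write $R=R^{(I\cup l)}$, and let $\tilde a_l,v_l$ carry the superscript $I\cup l$. None of these depends on the observations in $I$.

For type 1, (A.2) shows that the change is $\xi_i'R\tilde a_l/(ns)\prec\sqrt q/(ns)\le n^{-1/2}$. Also,
$$\|E_I[f\xi_i]\|=\sup_{\|\omega\|=1}E_I[f\,\omega'\xi_i]\le C(E_If^2)^{1/2}.\tag{A.5}$$
The vector $RE_I[f\xi_i]$ is independent of $X_l$. Hence $E_I[f\xi_i]'R\tilde a_l/(ns)\prec1/(ns)=1/(\mu\sqrt n)$.

For type 2 the change is $\prec1/n$, by (A.1), (A.2), and the Lipschitz continuity of $h\mapsto(\mathbf I+h)^{-1/2}$ on positive semidefinite matrices. This suffices because $\mu\le C\sqrt n$.

For type 3 the change is $-\xi_i'Rv_lv_l'R\eta_j/(n\sqrt q)\prec\sqrt q/n\le n^{-1/2}$. Let $N=E_I[f\xi_i\eta_j']$. Independence gives $E(\xi_i'B\eta_j)^2\le C\|B\|_F^2$ for nonrandom $B$, so $\|N\|_F\prec1$ as in (A.5). The nuclear norm of $RNR$ is therefore $\prec\sqrt q$. This matrix is independent of $X_l$, so its singular value decomposition gives $\operatorname{tr}(v_l'RNRv_l)\prec\sqrt q$. The expectation in (b) is thus $\prec1/n$.

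Both properties pass to sums. They also pass to products, because with $\delta_j=Y_j-Y_j^{(l)}$,
$$Y_1Y_2-Y_1^{(l)}Y_2^{(l)}=Y_1^{(l)}\delta_2+Y_2^{(l)}\delta_1+\delta_1\delta_2 .$$
The factors $Y_j^{(l)}$ can be absorbed into $f$, and $\delta_1\delta_2\prec1/n$.

The variance bound in (c) follows from (b) with $f=1$ and the Efron–Stein inequality. Now take two copies of $Y$ on disjoint tuples. Omitting both tuples changes each copy by $O_\prec(n^{-1/2})$ and makes them i.i.d. given the other observations. Their covariance is therefore $\operatorname{Var}(E_IY)+O(n^{-1/2})=o(1)$. Overlapping pairs form a fraction $O(1/n)$ of all pairs, so the variance of the average tends to zero. ∎

**Lemma 2.** *The variance $\sigma_n^2=n\operatorname{Var}(F)/s^2$ is bounded, and $\sqrt n(F-EF)/s\overset a\sim N(0,\sigma_n^2)$.*

**Proof.** Let $\mathcal F_i=\sigma(X_1,\dots,X_i)$, $Y_i=\varphi_i/s$, and $\chi_i=E[Y_i-E_iY_i\mid\mathcal F_i]$. Then
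$$\sqrt n(F-EF)/s=n^{-1/2}\sum_i\chi_i$$
is a sum of martingale differences, and $\chi_i\prec1$. This gives the variance bound and Lyapunov's condition.

The conditional variance of $\chi_i$ is $E_i\chi_i^2$. For $l<i$, define $\chi_i^{(l)}$ from $Y_i^{(l)}$. Since $E_i\chi_i^{(l)}=0$, Lemma 1 gives
$$E_i\chi_i^2-E_i(\chi_i^{(l)})^2=2E\big[E_i\{\chi_i^{(l)}(Y_i-Y_i^{(l)})\}\mid\mathcal F_{i-1}\big]+O_\prec(1/n)\prec\frac1{\mu\sqrt n}.$$
By the Efron–Stein inequality, $\operatorname{Var}(E_i\chi_i^2)=O(\mu^{-2})$ uniformly in $i$. Hence $n^{-1}\sum_iE_i\chi_i^2-\sigma_n^2\xrightarrow{p}0$. Apply the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) along subsequences on which $\sigma_n^2$ converges. ∎

We next compute the interaction of $r\ge2$ observations. Let $I=\{1,\dots,r\}$ and $\langle x,y\rangle=x'R^{(I)}y/n$. For an ordering $\pi$ of $I$, define the path product
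$$T_{t,\pi}=\langle\tilde a^I_{\pi_1},v^I_{\pi_2}\rangle\langle v^I_{\pi_2},v^I_{\pi_3}\rangle\cdots\langle v^I_{\pi_{r-1}},\tilde b^I_{\pi_r}\rangle,$$
computed in step $t$. For $r=2$ it is $\langle\tilde a^I_{\pi_1},\tilde b^I_{\pi_2}\rangle$. Put $T_\pi=T_{1,\pi}+T_{2,\pi}$. Each $T_{t,\pi}/\varepsilon^{r-1}$ is local on $I$.

**Lemma 3.** *For fixed $r\ge2$,*
$$n\sum_{S\subseteq I}(-1)^{|I\setminus S|}F^{(I\setminus S)}=(-1)^r\sum_\pi T_\pi+O_\prec(\varepsilon^r).$$

**Proof.** It suffices to treat one step. Drop the superscripts $I$ and $(I)$ on vectors, and let indices range over $S$. Let $L$ have blocks $L_{ij}=\langle v_i,v_j\rangle1\{i\ne j\}$, and let $p_{a,i}=v_i'\alpha+\sum_j\langle v_i,a_j\rangle$. The Woodbury identity gives
$$n(F^{(I\setminus S)}-F^{(I)})=\sum_i(a_i'\beta+b_i'\alpha)+\sum_{i,j}\langle a_i,b_j\rangle-p_a'(\mathbf I+L)^{-1}p_b .$$
Put $p^0_{a,i}=v_i'\alpha+\langle v_i,a_i\rangle$ and $y_{a,i}=\sum_{j\ne i}\langle v_i,\tilde a_j\rangle$. Then $a_i=\tilde a_i+v_ip^0_{a,i}$ and $p_a=(\mathbf I+L)p_a^0+y_a$. Substitution turns the right side into
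$$\sum_i\big\{a_i'\beta+b_i'\alpha+\langle a_i,b_i\rangle-p_{a,i}^{0\prime}p^0_{b,i}\big\}+\sum_{i\ne j}\langle\tilde a_i,\tilde b_j\rangle-y_a'(\mathbf I+L)^{-1}y_b .$$

We have $L,y_a,y_b\prec\varepsilon$. The matrix $\mathbf I+L$ dominates the block diagonal matrix with blocks $(\mathbf I+h_i^I)^{-1}$, so its inverse is $\prec1$. Replacing that inverse by $\sum_{m=0}^{r-3}(-L)^m$ therefore causes an error $\prec\varepsilon^r$.

What remains is a sum over walks in $S$ with at most $r-1$ steps. The weight of a walk does not depend on $S$. The alternating sum over $S$ retains exactly the walks that visit every index in $I$. These are the orderings $\pi$, each with sign $(-1)^r$. ∎

To represent second moments of path products, let $X_0$ and $X_*$ be new independent observations. Define $v_0,\tilde a_0,\tilde b_0$ by the formulas preceding (A.2), using the full-sample $R,\alpha,\beta$, and do the same for $X_*$. For a pair $(t,u)$ and $x,y\in\{a,b\}$, put
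$$\Pi=\frac{R_t\otimes R_u}n,\qquad z_{xy}=\Pi^{1/2}E_0[\tilde x_{t0}\otimes\tilde y_{u0}],\qquad \mathcal T=\Pi^{1/2}E_0[v_{t0}v_{t0}'\otimes v_{u0}v_{u0}']\Pi^{1/2}.$$
The matrix $\mathcal T$ is positive semidefinite. For a nonrandom constant $C_0$,
$$\operatorname{tr}\mathcal T^2=n^{-2}E_{0,*}\big[\|v_{t0}'R_tv_{t*}\|_F^2\,\|v_{u0}'R_uv_{u*}\|_F^2\big]\le C_0^2 .$$
Similarly,
$$\|z_{xy}\|^2=n^{-1}E_{0,*}[(\tilde x_{t0}'R_t\tilde x_{t*})(\tilde y_{u0}'R_u\tilde y_{u*})]\prec q/n.$$
By the spectral theorem,
$$\int f\,d\nu_{tu}=E[z_{aa}'f(\mathcal T)z_{bb}+z_{ab}'f(\mathcal T)z_{ba}]$$
defines a signed measure on $[0,C_0]$ with total variation $O(q/n)$. Let $\nu=\sum_{t,u}\nu_{tu}$.

Write $\uparrow$ and $\downarrow$ for the increasing and decreasing orderings of $I$. Then
$$n^{r-1}E[T_{t,\uparrow}(T_{u,\uparrow}+T_{u,\downarrow})]=\int x^{r-2}d\nu_{tu}(x)+o(s^2).\tag{A.6}$$
To verify this, replace the observations in $I$ by new copies, which preserves the law. Next restore the original $r$ observations to $R,\alpha,\beta$. By the proof of Lemma 1(a), this changes the left side by $O(n^{r-1}\varepsilon^{2r-2}n^{-1/2})=o(s^2)$. Finally, write the product of the two scalar paths as a Kronecker product and integrate the new observations one at a time. Each endpoint contributes a vector $z$, and each interior index contributes $\mathcal T$.

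**Lemma 4.** $\displaystyle n\operatorname{Var}F=\operatorname{Var}\varphi_1-\int\frac{d\nu(x)}{1+x}+o(s^2)$.

**Proof.** Let $F-EF=\sum_{S\ne\emptyset}F_S$ be the Hoeffding decomposition. Put $\tau_m=n\sum_{|S|=m}EF_S^2$ and $\nabla_I=\prod_{i\in I}(1-E_i)$. Orthogonality gives
$$J_r:=\sum_m\binom mr\tau_m=n\binom nrE(\nabla_IF)^2,\qquad |I|=r.$$
By Lemma 1(c), $J_1=E(\varphi_1-E_1\varphi_1)^2=\operatorname{Var}\varphi_1+o(s^2)$.

Fix $r\ge2$. We claim that $E_iT_\pi\prec\varepsilon^{r-1}/\sqrt q$ for each $i\in I$. If $i$ is an endpoint, (A.5) gives $E_i\tilde a_i^I,\,E_i\tilde b_i^I\prec1$. The adjacent factor becomes $\prec1/n=\varepsilon/\sqrt q$. If $i$ is interior, then $\|E_iv_i^Iv_i^{I\prime}\|\le C$. Its two neighbors are distinct, so the two adjacent factors together become $\prec\sqrt q/n^2=\varepsilon^2/\sqrt q$. This proves the claim.

The operator $\nabla_I$ annihilates every term on the left of Lemma 3 except $nF$. Since $\varepsilon\le q^{-1/2}$,
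$$n\nabla_IF=(-1)^r\sum_\pi T_\pi+O_\prec(\varepsilon^{r-1}/\sqrt q).$$

Suppose $\pi^*$ is neither $\pi$ nor its reversal. Then some edge $\{i,j\}$ of $\pi$ is absent from $\pi^*$. Given all other observations, $T_\pi T_{\pi^*}$ is a sum of a bounded number of terms $f_1(X_i)\langle\xi_i,\eta_j\rangle f_2(X_j)$, with $f_1f_2\prec\varepsilon^{2r-3}$. By (A.5), each has conditional expectation at most $Cn^{-1}(E_{ij}f_1^2f_2^2)^{1/2}$ in absolute value. Hence $ET_\pi T_{\pi^*}=O(\varepsilon^{2r-2}/\sqrt q)$.

Now $n^{r-1}\varepsilon^{2r-2}/\sqrt q\le\sqrt q/n\le s^2/\mu$. Only equal and reversed orderings therefore contribute, and (A.6) gives
$$J_r=\int x^{r-2}d\nu+o(s^2),\qquad r\ge2.\tag{A.7}$$

Every subsequence has a further subsequence on which $\tau_m/s^2\to\tau_m^\infty$ for all $m$, $J_1/s^2\to J$, and $\nu/s^2$ converges weakly to a signed measure $\nu_\infty$ on $[0,C_0]$. Since $J_{r+1}/s^2$ is bounded, limits pass through the sum $\sum_m\binom mr\tau_m/s^2$ for each $r\ge0$. For $0\le z<1/C_0$, Tonelli's theorem and (A.7) yield
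$$\sum_{m\ge1}\tau_m^\infty(1+z)^m=\sum_{m\ge1}\tau_m^\infty+Jz+z^2\int\frac{d\nu_\infty(x)}{1-zx}.$$
The left side is thus a power series in $1+z$ with radius of convergence greater than one. The right side is real analytic on $(-\infty,1/C_0)$. The identity therefore extends to $z=-1$, where the left side vanishes. This gives $\sum_m\tau_m^\infty=J-\int(1+x)^{-1}d\nu_\infty$, which proves the lemma. ∎

**Lemma 5.** *With probability approaching one, $\|(\mathbf I+K^{tu})^{-1}\|\le2$. The right side of (3) equals $n\operatorname{Var}F+o_p(s^2)$.*

**Proof.** By Lemma 1(c) and (A.6), the first line of (3) is $\operatorname{Var}\varphi_1-\int d\nu+o_p(s^2)$.

Fix $(t,u)$ and drop these superscripts. Define a random signed measure by
$$\int f\,d\hat\nu=n^{-1}\{U_{aa}'f(K)U_{bb}+U_{ab}'f(K)U_{ba}\}.$$
Each block of $U_{xy}$ is $\prec n\varepsilon^2=q/n$, so $\hat\nu$ has total variation $\prec(q/n)^2$.

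The $m$th moment of $\hat\nu$ is $n^{-1}$ times a sum over $r=m+3$ indices, with consecutive indices distinct. Each summand is $\prec\varepsilon^{2r-2}$. There are $O(n^{r-1})$ tuples with a repeated index, and they contribute $o_p(s^2)$. For any other tuple, Lemma 1(a) lets us omit all $r$ observations in every factor, with error $\prec\varepsilon^{2r-2}n^{-1/2}$. Lemma 1(c) and (A.6) then give
$$\int x^md\hat\nu=\int x^{m+1}d\nu_{tu}+o_p(s^2),\qquad m\ge0.\tag{A.8}$$

We next locate the spectrum of $K$. Since $K_{ij}\prec1/n$, the same counting and replacement for closed walks gives
$$E\operatorname{tr}K^m=E\operatorname{tr}\mathcal T^m+o(1),\qquad m\ge2.$$
Take $f_m(x)=x^2(1-x/C_0)^{2m}$. This polynomial is nonnegative, and it is at most $x^2$ on $[0,C_0]$. Hence $E\operatorname{tr}f_m(K)\le C_0^2+o(1)$. Outside $\mathcal J=[-\frac12,2C_0+\frac12]$ we have $f_m\ge\frac14(1+\frac1{2C_0})^{2m}$. Apply Markov's inequality, let $n\to\infty$, and then let $m\to\infty$. The spectrum of $K$ lies in $\mathcal J$ with probability approaching one, which proves the first assertion.

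Approximate $1/(1+x)$ uniformly on $\mathcal J$ by polynomials. By (A.8) and the total variation bounds,
$$\int\frac{d\hat\nu}{1+x}=\int\frac{x\,d\nu_{tu}}{1+x}+o_p(s^2).$$
Sum over $(t,u)$, add the first line of (3), and apply Lemma 4. ∎

**Proof of Theorem 1.**

*Step 1: bounds near the center.* We have $\|E[G_n'R_t^\circ g_n(0)]\|=O(s^2)$. Assumption 1(iv) therefore makes $\theta_{1n}$ and $\theta_{2n}$ bounded.

We use the matrix Chernoff inequality (Tropp, 2012). For independent positive semidefinite $q\times q$ matrices $Y_i$ with $\|Y_i\|\le L$, and $x\ge e^2\|\sum EY_i\|$, it gives $P(\|\sum Y_i\|\ge x)\le qe^{-x/L}$. With overwhelming probability, $\max_i\|A_i\|_F^2\le qn^{1/16}$. Apply the inequality to $A_iA_i'/n$, truncated at this level, with $x=C+qn^{-7/8}$. Since $qn^{-7/8}\le q^{1/8}\le\mu^{1/4}$,
$$\Big\|\frac1n\sum_iA_iA_i'\Big\|\le C\mu^{1/4}$$
with overwhelming probability.

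The first two derivatives of $\Omega_n^{(I)}(\theta)$ are then $O(\mu^{1/4})$ on bounded sets. It follows that, with overwhelming probability, $\Omega_n^{(I)}(\theta)\ge c\mathbf I$ for all $\|\theta-\theta_{1n}\|\le\mu^{-1/2}$ and all $I$ of a given size. On that event, the first and second derivatives of its inverse are $O(\mu^{1/4})$ and $O(\mu^{1/2})$. In particular, Lemmas 1–5 apply at any nonrandom $\theta$ in this ball.

*Step 2: the one-step estimator.* Let $S_1=G_n'W_n^{-1}g_n(\theta_{1n})$. Its mean is negligible by the definition of $\theta_{1n}$. Lemma 2, applied entry by entry, gives $S_1=O_p(s^2/\mu)$ and $\widehat H_1=H_1+O_p(s^2/\mu)$. Hence
$$\hat\theta_1-\theta_{1n}=-H_1^{-1}S_1+o_p(1/\mu)=O_p(1/\mu).$$

*Step 3: the two-step estimator.* Let $S_2(\theta)=G_n'\Omega_n(\theta)^{-1}g_n(\theta_{2n})$, so that $\hat\theta_2-\theta_{2n}=-\widehat H_2^{-1}S_2(\hat\theta_1)$. Let $S_2$ and $\dot S_2$ be its value and derivative at $\theta_{1n}$. The mean of $S_2$ is negligible. Step 1 and Lemma 2 give
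$$\widehat H_2=H_2+o_p(s^2),\qquad S_2(\hat\theta_1)=S_2+\dot S_2(\hat\theta_1-\theta_{1n})+O_p(s^2\mu^{-3/2}).$$

Each entry of $\dot S_2$ is, up to sign, a sum of two averages of products $(\xi_i'\alpha)(\eta_i'\beta)$. By (A.1)–(A.2), $\xi_i'\alpha\prec s+q/n\le Cs$. Thus $\dot S_2\prec s^2$.

Compare $\dot S_2$ with the matrix of difference quotients with step $\mu^{-3/4}$. By Step 1, they differ by $O_p(s^2\mu^{-1/4})$. By Lemma 2, the quotients have standard deviation $O(s^2\mu^{-1/4})$. Hence $-H_2^{-1}\dot S_2=D+o_p(1)$ for a bounded nonrandom sequence $D$. In particular, $\hat\theta_2-\theta_{2n}=O_p(1/\mu)$. The derivative bounds in Step 1 then give $\widehat D=D+o_p(1)$.

Put $S=(S_1',S_2')'$, $\Sigma_n=n\operatorname{Var}S$, $B_1=[H_1^{-1},0]$, and $B_2=[DH_1^{-1},H_2^{-1}]$. We have shown
$$\hat\theta_t-\theta_{tn}=-B_tS+o_p(1/\mu),\qquad s^2B_t=O(1),\qquad s^2(\widehat B_t-B_t)\xrightarrow{p}0 .$$
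Lemma 2 and the Cramér–Wold device prove normality with $V_{tn}=s^2B_t\Sigma_nB_t'=O(1)$.

*Step 4: estimated parameters in (3).* It remains to show that $\widehat\Sigma_{tc}-\Sigma_n=o_p(s^2)$. Lemma 5 proves this when (3) is evaluated at $\gamma_n=(\theta_{1n},\theta_{2n})$ instead of $(\hat\theta_1,\hat\theta_2)$. With probability approaching one, the estimates lie in the ball $\mathcal B\subset\mathbb R^{2k}$ of radius $\mu^{-1/2}$ around $\gamma_n$.

Work on the event of Step 1, and regard (A.3), the brackets, and $\tilde a_i'R^{(i)}\tilde b_i/n$ as functions of $\gamma\in\mathcal B$. Differentiation replaces a column, or its sample mean, by the corresponding quantity from $G_i$, or it replaces $R^{(I)}$ by its derivative. That derivative is independent of the observations in $I$ and is $\prec\mu^{1/4}$. The map $h\mapsto(\mathbf I+h)^{-1/2}$ has bounded derivative. The conditioning used for (A.1) thus shows that the three gradients are, respectively, $\prec s\mu^{1/4}$, $\prec\varepsilon\mu^{1/4}$, and $\prec(q/n)\mu^{1/4}$. These bounds hold at each nonrandom $\gamma$, with constants independent of $\gamma$.

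For $p>2k$, Morrey's inequality states that
$$\sup_{\mathcal B}\|Y(\gamma)-Y(\gamma_n)\|^p\le\frac{C_p\,\mu^{-p/2}}{\operatorname{vol}\mathcal B}\int_{\mathcal B}\|\partial Y/\partial\gamma\|^p\,d\gamma .$$
Taking expectations, the maximal changes in the three quantities over $\mathcal B$ are $\prec s\mu^{-1/4}$, $\prec\varepsilon\mu^{-1/4}$, and $\prec(q/n)\mu^{-1/4}$.

Consequently the first line of (3) changes by $o_p(s^2)$, each $U_{xy}/\sqrt n$ changes by $o_p(q/n)$, and each $K$ changes by $o_p(1)$ in Frobenius norm. By the inverse bound in Lemma 5, the second line also changes by $o_p(s^2)$. For $t=1$ alone, take $F_2=0$ throughout. ∎

**Proof of Theorem 2.** (a) By the bounds just used, the terms of (3) other than the first are $O_p(q/n)=o_p(s^2)$. The $\varphi_i$ of (2) differs from $\lambda'm_i$ by $O_p(q/n)=o_p(s)$ in empirical root mean square. Since $\sum_im_i=0$, we obtain $\widehat\Sigma_{tc}-\widehat\Sigma_{dc}=o_p(s^2)$.

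(b) Let $\Xi$ be $W_n$ or $\Omega_n(\theta_{1n})$. Assumption 1(iii) gives $E\Xi\ge c\mathbf I$ for large $n$. Apply (A.4) with $x=(E\Xi)^{-1}Ea_i$ and $y=(E\Xi)^{-1}Eb_i$. The vector $\bar a-\Xi x$ is an average of i.i.d. centered vectors whose coordinates have bounded variance. The same holds for $\bar b-\Xi y$. Therefore
$$E[\bar a'R\bar b]=(Ea_i)'(E\Xi)^{-1}Eb_i+O(q/n).$$
The coefficients of the expected and population criteria thus differ by $O(s^2q/\mu^2)$. By Assumption 1(iv), $\theta_1$ is unique for large $n$ and $\theta_{1n}-\theta_1=O(q/\mu^2)$.

It follows that $\|\Omega(\theta_{1n})-\Omega(\theta_1)\|=O(q/\mu^2)$. Replacing the first matrix by the second changes the population coefficients by another $O(s^2q/\mu^2)$. This proves the bound for $t=2$. ∎

**Proof of Theorem 3.** The values $\theta_1,\theta_2$ are bounded. Fourth moments imply
$$\Big\|\frac1n\sum_i\xi_i\eta_i'-E\xi_i\eta_i'\Big\|_F=O_p(q/\sqrt n),\qquad \frac1n\sum_i\|\xi_i\|^4=O_p(q^2).$$
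In particular, $\max_i\|\xi_i\|^2/n=o_p(1)$. So the weight matrices, their leave-two-out versions, and their derivatives are within $o_p(1)$ of their population values in operator norm, uniformly on bounded sets of parameters.

Apply (A.4) to the scores at $(\theta_1,\theta_2)$, with $x=(E\Xi)^{-1}Ea_i$ and $y=(E\Xi)^{-1}Eb_i$. Each score is the average of the centered i.i.d. variables
$$\zeta_{ti}=a_i'y+x'b_i-x'\Xi_{ti}y,$$
plus a remainder $O_p(q/n)=o_p(n^{-1/2})$. The $\zeta_{ti}^2$ are uniformly integrable. The Lindeberg theorem and a Taylor expansion in $\hat\theta_1$ give normality. The operator norm bounds give consistency of $\widehat B_t$ for its population counterpart.

At the estimated parameters, $\|\alpha-x\|+\|\beta-y\|=O_p(\sqrt{q/n})$. Hence
$$\frac1n\sum_i\{\xi_i'(\alpha-x)\}^4=O_p(q^4/n^2)=o_p(1),$$
and likewise for $\beta$. By the Cauchy–Schwarz inequality, $n^{-1}\sum_i(\lambda_t'm_{ti}-\zeta_{ti})^2\xrightarrow{p}0$. The weak law for uniformly integrable arrays proves consistency of $\widehat V_{dc}$.

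The same bounds give $n^{-1}\sum_i(\|\tilde a_i\|^2+\|\tilde b_i\|^2)=O_p(q)$. Bound each bracket, and the last term of $\varphi_i$ in (2), by $C/n$ times the product of the two norms. Then $n^{-1}\sum_i(\varphi_i-\lambda'm_i)^2$, $n^{-1}\sum_{i<j}\psi_{ij}^2$, and $\|K\|_F$ are $O_p(q^2/n)$. Also $\|U_{xy}\|^2/n=O_p(q^4/n^2)$. Thus $\widehat\Sigma_{tc}-\widehat\Sigma_{dc}\xrightarrow{p}0$. ∎

## Appendix B: Invertibility of the Weight Matrices

For the identity weight, the first-step part of Assumption 1(iii) is immediate. Otherwise, the following lemma can be applied to $w_i=Z_i$. It can also be applied to $w_i=g_i(\theta_{1n})$. Its first part uses a smoothing argument in the spirit of Oliveira (2016) and Mourtada (2022).

**Lemma 6.** *Let $w_i$ be i.i.d. $q\times d$ matrices whose columns satisfy Assumption 1(ii). Suppose one of the following holds.*

*(a) $P(\|w_i'\omega\|\le x)\le Cx^\delta$ for all unit vectors $\omega$ and $x>0$, where $\limsup q/n<\delta\le1$.*

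*(b) $Ew_iw_i'\ge c_0\mathbf I$ with $c_0>0$, and $\limsup q/n$ is below a sufficiently small constant depending on $c_0$, $d$, and the fourth-moment bound.*

*Then there is $c>0$ such that, for every fixed $r$, $n^{-1}\sum_{i>r}w_iw_i'>2c\mathbf I$ with overwhelming probability.*

**Proof.** (a) Let $Q(\omega)=n^{-1}\sum_{i>r}\|w_i'\omega\|^2$. By the Marcinkiewicz–Zygmund inequality, the trace of this quadratic form is at most $Cq$ with overwhelming probability.

On that event, suppose $Q(\omega_0)\le x^2$ for a unit vector $\omega_0$, where $x\le1/2$. The average of $Q$ over the ball of radius $x$ around $\omega_0$ is at most $(1+C)x^2$. With $C_1=2(1+C)$, the set
$$\{\omega:\ 1/2\le\|\omega\|\le2,\ Q(\omega)\le C_1x^2\}$$
therefore contains at least half of that ball by volume.

For fixed $\|\omega\|\ge1/2$, the hypothesis gives $E\exp(-\|w_i'\omega\|^2/x^2)\le Cx^\delta$. Hence $P(Q(\omega)\le C_1x^2)\le e^{C_1n}(Cx^\delta)^{n-r}$. Apply Markov's inequality to the volume of the displayed set. The probability that the trace bound holds and such an $\omega_0$ exists is at most
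$$2(2/x)^qe^{C_1n}(Cx^\delta)^{n-r}.$$
This is exponentially small for a sufficiently small fixed $x$.

(b) Oliveira (2016, Theorem 1.1) shows the following. Suppose a random vector $y\in\mathbb R^q$ satisfies $E(\omega'y)^4\le h^2\{E(\omega'y)^2\}^2$ for all $\omega$. With probability at least $1-\eta$, the sample second-moment matrix of $N$ independent copies dominates
$$\Big(1-Ch\sqrt{\{q+\log(2/\eta)\}/N}\Big)Eyy',$$
where $C$ is universal. Apply this with $N=n-r$, $\eta=e^{-\sqrt n}$, and $y_i=w_i\sigma_i/\sqrt d$, where the $\sigma_i$ are vectors of independent random signs. Since $y_iy_i'\le w_iw_i'$ and $Ey_iy_i'=Ew_iw_i'/d$, the conclusion follows. ∎

For an IV model, write $g_i(\theta_{1n})=Z_ie_i$. Suppose the unit projections of $Z_i$, and $e_i$ given $Z_i$, have uniformly bounded densities. For every $\delta\in(0,1)$,
$$P(|\omega'Z_ie_i|\le x)\le Cx^\delta E|\omega'Z_i|^{-\delta}\le C_\delta x^\delta .$$
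Part (a) then verifies Assumption 1(iii) throughout $\limsup q/n<1$.

## References for the source result and the main tools

Bousquet, O., and C. Houdré (2019). Iterated jackknives and two-sided variance inequalities. *High Dimensional Probability VIII*, 33–40.

Efron, B., and C. Stein (1981). The jackknife estimate of variance. *Annals of Statistics* 9, 586–596.

Hall, P., and C. C. Heyde (1980). *Martingale Limit Theory and Its Application*. Academic Press.

Han, C., and P. C. B. Phillips (2006). GMM with many moment conditions. *Econometrica* 74, 147–192.

Hwang, J., B. Kang, and S. Lee (2022). A doubly corrected robust variance estimator for linear GMM. *Journal of Econometrics* 229, 276–298. arXiv:1908.07821.

Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. *Probability Theory and Related Fields* 166, 1175–1194.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics* 12, 389–434.
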